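# A short proof of the Mandel–Schippa theorem on time-harmonic Maxwell equations in anisotropic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandel and Schippa proved that the time-harmonic Maxwell equations in a homogeneous, fully anisotropic medium have $L^q$ solutions for divergence-free currents in $L^{p_1}\cap L^{p_2}$. We give a short proof for their full range of exponents. It computes no curvatures, quotes no restriction or Bochner–Riesz theorem, and needs no separate treatment of the conical points of Fresnel's surface. It also yields the classical limiting absorption principle in the same range.

## 1. Introduction

Let $\varepsilon=\operatorname{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ and $\mu=\operatorname{diag}(\mu_1,\mu_2,\mu_3)$ have positive entries, and suppose that the three ratios $\varepsilon_j/\mu_j$ are distinct. We consider, on $\mathbb R^3$, the system

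$$\nabla\times H-i\omega\varepsilon E=J_e,\qquad \nabla\times E+i\omega\mu H=J_m. \tag{1}$$

**Theorem 1** (Mandel–Schippa [MS, Theorem 1.1]). *Let $1\le p_1,p_2,q\le\infty$ satisfy*

$$\frac1{p_1}>\frac34,\qquad \frac1q<\frac14,\qquad \frac1{p_1}-\frac1q\ge\frac23, \tag{2}$$

$$0\le\frac1{p_2}-\frac1q\le\frac13,\qquad (p_2,q)\notin\{(1,1),(3,\infty),(\infty,\infty)\}. \tag{3}$$

*Let $\omega\in\mathbb R\setminus\{0\}$, and let $J=(J_e,J_m)\in L^{p_1}\cap L^{p_2}$ with $\nabla\cdot J_e=\nabla\cdot J_m=0$. Then (1) has a distributional solution with*

$$\|(E,H)\|_{q}\le C\big(\|J\|_{p_1}+\|J\|_{p_2}\big). \tag{4}$$

*If in addition $q<\infty$ and $J\in L^q$, then this solution is a weak solution in $W^{1,q}$, and*

$$\|(E,H)\|_{W^{1,q}}\le C\big(\|J\|_{p_1}+\|J\|_{q}\big). \tag{5}$$

*The constants are independent of $J$ and locally uniform in $\omega\ne0$.*

### Previous work

The isotropic case was treated by Cossetti and Mandel [CM], and the partially anisotropic case by Schippa [S]. For fully anisotropic media, Tamura [Ta] proved a limiting absorption principle in weighted $L^2$ spaces, and Liess [L] proved $t^{-1/2}$ decay for the time-dependent system.

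To our knowledge, the only proof of Theorem 1 is the one in [MS]. It divides the characteristic set, Fresnel's surface, into three kinds of region: regions of nonzero Gaussian curvature, neighbourhoods of four circles where that curvature vanishes, and neighbourhoods of four conical points. The later Strichartz estimates of Schippa and Schnaubelt [SS] use the same division.

### What is new

The main contribution is the proof. It replaces the steps of [MS] as follows.

| In [MS] | Here |
|---|---|
| Explicit inversion of the matrix symbol | The spectral theorem for symmetric matrices |
| Both fundamental forms, and the Gaussian and mean curvature, found with computer algebra | The four identities (13) |
| Bochner–Riesz estimates of negative index, a foliation by level sets, and dyadic decompositions | One Hölder estimate, (15), used twice |
| A normal form, Littlewood–Paley theory and rescaling at the conical points | Not needed |

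The general Bochner–Riesz theorem of [MS], which serves there as a tool, is neither used nor reproved.

We also obtain a stronger conclusion. In [MS] the determinant of the symbol is regularized, and the authors note that they do not prove a limiting absorption principle in the classical sense. We prove one, and it contains Theorem 1.

**Theorem 2.** *Under the hypotheses of Theorem 1, let $(E_\delta,H_\delta)$ be the unique tempered solution of (1) with $\omega$ replaced by $\omega+i\delta$. It satisfies (4) uniformly for $0<|\delta|\le|\omega|$. As $\delta\downarrow0$, and likewise as $\delta\uparrow0$, it converges in $L^q$ to a solution of (1). If $q<\infty$ and $J\in L^q$, then (5) also holds uniformly, and the convergence is in $W^{1,q}$.*

Several ideas are borrowed. The coordinates $(a,b)$ in Section 3 are the classical ones of Darboux, also used in [L] and [MS]. Formula (11) is a trigonometric form of Weber's parametrization of the wave surface by elliptic functions [W]. The decay rate in Proposition 3 corresponds to that of Liess, but we prove it from scratch. The two-step argument in Section 4 adapts to resolvents an argument of Bak and Seeger [BS], which builds on ideas of Tomas and Bourgain.

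### Tools and notation

We write $D=-i\nabla$, and $m(D)$ is the Fourier multiplier with symbol $m(\xi)$. Besides Plancherel's theorem and the Hölder, Young, Hausdorff–Young and Sobolev inequalities, we use three textbook results. They apply to matrix-valued objects entry by entry.

- **Van der Corput's lemma** [St, Ch. VIII, §1.2]. If $\phi$ is real and smooth with $|\phi''|\ge c_0>0$ on an interval $I$, and $w\in C_c^\infty(I)$, then $|\int e^{ir\phi}w|\le C(c_0r)^{-1/2}\|w'\|_1$ for $r>0$.

- **Marcinkiewicz's theorem** [G, Theorem 1.4.19]. Let $1<s_j\le t_j<\infty$ for $j=0,1$, with $s_0\ne s_1$ and $t_0\ne t_1$. Suppose that a linear operator $T$ has restricted weak type $(s_j,t_j)$ for both $j$. That is, $|\langle Tf,g\rangle|\le C_0|X|^{1/s_j}|Y|^{1-1/t_j}$ whenever $|f|\le 1_X$, $|g|\le1_Y$ and $X,Y$ have finite measure. Then $\|T\|_{s\to t}\lesssim C_0$ for $(1/s,1/t)$ on the open segment between the two points $(1/s_j,1/t_j)$.

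- **Mikhlin's theorem** [G, Theorem 6.2.7]. If $|\partial^\alpha m(\xi)|\le C_0|\xi|^{-|\alpha|}$ on $\mathbb R^3\setminus\{0\}$ for $|\alpha|\le2$, then $\|m(D)\|_{s\to s}\lesssim C_0$ for $1<s<\infty$.

## 2. Symmetric form

Let $B(\xi)$ be the antisymmetric matrix with $B(\xi)w=\xi\times w$, and put

$$M(\xi)=\varepsilon^{-1/2}B(\xi)\mu^{-1/2},\qquad A(\xi)=\begin{pmatrix}0&M(\xi)\\ M(\xi)^T&0\end{pmatrix}.$$

With $U=(\varepsilon^{1/2}E,\ \mu^{1/2}H)$ and $F=(-i\varepsilon^{-1/2}J_e,\ i\mu^{-1/2}J_m)$, system (1) becomes

$$(A(D)-\omega)U=F.$$

The matrix $A(\xi)$ is real, symmetric and linear in $\xi$. For $\xi\neq0$, the matrix $M(\xi)$ has rank two. Hence $A(\xi)$ has eigenvalues $0,0,\pm\lambda_1(\xi),\pm\lambda_2(\xi)$, where $\lambda_1\ge\lambda_2>0$ are continuous and homogeneous of degree one.

The kernel of $A(\xi)$ is spanned by $(\varepsilon^{1/2}\xi,0)$ and $(0,\mu^{1/2}\xi)$. The orthogonal projection $\Pi_0(\xi)$ onto it is therefore smooth and homogeneous of degree zero for $\xi\ne0$. Since $p_1<2$, the Fourier transform $\hat F$ is a function, and the divergence conditions say that

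$$\Pi_0(\xi)\hat F(\xi)=0\quad\text{for almost every }\xi. \tag{6}$$

Let $L=(\det\mu)^{-1/2}\mu^{1/2}$. Comparing entries gives $\mu^{-1/2}B(\xi)\mu^{-1/2}=B(L\xi)$, so $M(\xi)=(\varepsilon\mu^{-1})^{-1/2}B(L\xi)$. Replace $U(x)$ by $\omega U(Lx/\omega)$ and $F(x)$ by $F(Lx/\omega)$. This changes $(\varepsilon,\mu,\omega+i\delta)$ into $(\varepsilon\mu^{-1},I,1+i\delta/\omega)$ and preserves (6). It changes the norms in (4) and (5) by factors that are locally bounded above and below in $\omega\ne0$.

After a cyclic permutation of the axes, we may thus assume from now on that

$$\mu=I,\qquad\omega=1,\qquad \varepsilon_2\text{ lies strictly between }\varepsilon_1\text{ and }\varepsilon_3.$$

For a function $\psi$ on $\mathbb R$, we write $\psi(A(D))$ for the multiplier with symbol $\psi(A(\xi))$. If $\psi$ is smooth, so is this symbol, jointly with any parameters on which $\psi$ depends smoothly. Indeed, locally in $\xi$ we may take $\psi$ compactly supported and differentiate $\psi(A(\xi))=\frac1{2\pi}\int\hat\psi(t)e^{itA(\xi)}dt$.

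## 3. Decay of the spectral density

**Proposition 3.** *There is a smooth matrix-valued function $\Sigma$ on $\mathbb R^3$ with*

$$|\Sigma(x)|+|\nabla\Sigma(x)|\lesssim(1+|x|)^{-1/2}$$

*such that, for every continuous $\psi$ with compact support in $(0,\infty)$, the convolution kernel of $\psi(A(D))$ is*

$$(2\pi)^{-3}\int_{\mathbb R^3}e^{ix\cdot\xi}\psi(A(\xi))\,d\xi=\int_0^\infty\psi(\lambda)\lambda^2\,\Sigma(\lambda x)\,d\lambda.$$

**Proof.** We write $\Sigma$ as a sum of two oscillatory integrals over a torus, each with smooth phase and smooth amplitude.

*Step 1: coordinates.* With indices modulo 3, put

$$a=\sum_j\xi_j^2,\qquad b=\sum_j\frac{\xi_j^2}{\varepsilon_{j+1}\varepsilon_{j+2}},\qquad c=\sum_j\Big(\frac1{\varepsilon_{j+1}}+\frac1{\varepsilon_{j+2}}\Big)\xi_j^2.$$

The matrix $MM^T=\varepsilon^{-1/2}(aI-\xi\xi^T)\varepsilon^{-1/2}$ has eigenvalues $0,\lambda_1^2,\lambda_2^2$. Its trace is $c$, and its principal $2\times2$ minors are $a\xi_j^2/(\varepsilon_{j+1}\varepsilon_{j+2})$. Thus $\lambda_1^2+\lambda_2^2=c$ and $\lambda_1^2\lambda_2^2=ab$.

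Fresnel's surface $S$, the set where $1$ is an eigenvalue of $A(\xi)$, is therefore $\{c=1+ab\}$. On $S$ the eigenvalues are $0,0,\pm1,\pm\sqrt{ab}$. For $\xi\in S$, let $\Pi(\xi)$ be the orthogonal projection onto $\ker(I-A(\xi))$. Diagonalizing $A(\xi)$ shows that the adjugate matrix of $I-A(\xi)$ is

$$\operatorname{adj}(I-A(\xi))=2(1-ab)\,\Pi(\xi),\qquad\xi\in S. \tag{7}$$

Comparing the coefficients of $\xi_1^2,\xi_2^2,\xi_3^2$ gives

$$\gamma_j\xi_j^2=\varepsilon_j^{-1}a+\varepsilon_jb-c,\qquad \gamma_j=\frac{(\varepsilon_j-\varepsilon_{j+1})(\varepsilon_j-\varepsilon_{j+2})}{\varepsilon_1\varepsilon_2\varepsilon_3}\neq0. \tag{8}$$

So $(\xi_1^2,\xi_2^2,\xi_3^2)\mapsto(a,b,c)$ is a linear isomorphism. Hence $(a,b,c)$ are coordinates on each open octant, and $da\,db\,dc=C|\xi_1\xi_2\xi_3|\,d\xi$. Setting $c=1+ab$ in (8) parametrizes the part of $S$ in each open octant:

$$\gamma_j\xi_j^2=(\varepsilon_j-a)(b-\varepsilon_j^{-1}),\qquad j=1,2,3. \tag{9}$$

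Here $a,b>0$ range over the values that make all three $\xi_j^2$ positive.

The right side of (9) has the sign of $(\varepsilon_j-a)(\varepsilon_j-1/b)$, and $\gamma_1,\gamma_3>0>\gamma_2$. So the condition is that one of $a,1/b$ lies strictly between $\varepsilon_1$ and $\varepsilon_2$, and the other strictly between $\varepsilon_2$ and $\varepsilon_3$. This gives two rectangles in the $(a,b)$ plane. On one of them $ab<1$, so $\lambda_1=1>\lambda_2$. On the other $ab>1$, so $\lambda_2=1<\lambda_1$. Off the coordinate planes, the two rectangles therefore parametrize the two sheets $S_n=\{\lambda_n=1\}$, $n=1,2$.

*Step 2: polar coordinates.* By homogeneity, $\lambda_1>\lambda_2$ off the coordinate planes, and there

$$\psi(A(\xi))=\sum_{n=1}^2\psi(\lambda_n(\xi))\,\Pi\big(\xi/\lambda_n(\xi)\big).$$

In the $n$th term write $\xi=\lambda\eta$ with $\lambda=\lambda_n(\xi)$ and $\eta\in S_n$. From now on $(a,b)$ denotes the parameters of $\eta$. The three coordinates of $\xi$ are then $\lambda^2(a,b,1+ab)$. Their Jacobian with respect to $(\lambda,a,b)$ is $2\lambda^5(1-ab)$. Since $1-ab$ has constant sign on each rectangle, (7) gives

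$$\Pi(\eta)\,d\xi=C\lambda^2\operatorname{adj}(I-A(\eta))\,\frac{d\lambda\,da\,db}{|\eta_1\eta_2\eta_3|}, \tag{10}$$

with a real constant $C$ that depends on the sheet but not on the octant.

*Step 3: passage to a torus.* Consider the sheet on which $a$ lies between $\varepsilon_1$ and $\varepsilon_2$. For the other sheet, interchange the indices 1 and 3 in the parametrization below. Substitute

$$a=\varepsilon_2+(\varepsilon_1-\varepsilon_2)\sin^2u,\qquad b=\varepsilon_2^{-1}+(\varepsilon_3^{-1}-\varepsilon_2^{-1})\sin^2v,$$

and put

$$\rho(u)=\sqrt{1+k\sin^2u},\quad \sigma(v)=\sqrt{1+l\sin^2v},\quad k=\frac{\varepsilon_2-\varepsilon_1}{\varepsilon_3-\varepsilon_2},\quad l=\frac{\varepsilon_3^{-1}-\varepsilon_2^{-1}}{\varepsilon_2^{-1}-\varepsilon_1^{-1}}.$$

Then $k,l>0$ and $kl=\varepsilon_1/\varepsilon_3\ne1$.

For $j=1,2,3$, the factors $\varepsilon_j-a$ are constant multiples of $\cos^2u,\ \sin^2u,\ \rho^2$. The factors $b-\varepsilon_j^{-1}$ are constant multiples of $\sigma^2,\ \sin^2v,\ \cos^2v$. By (9), the sheet is parametrized by

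$$\eta(u,v)=\big(\kappa_1\sigma(v)\cos u,\ \ \kappa_2\sin u\sin v,\ \ \kappa_3\rho(u)\cos v\big) \tag{11}$$

with constants $\kappa_j>0$. This map is smooth on all of $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$.

The set $\{\sin2u\sin2v\ne0\}$ consists of sixteen open squares. Each is mapped diffeomorphically onto the part of the sheet in one open octant, and each octant occurs twice. Both $da\,db$ and $|\eta_1\eta_2\eta_3|$ contain the factor $|\sin u\cos u\sin v\cos v|$, which cancels in (10). This proves the kernel formula, with $\Sigma$ the sum over the two sheets of the integrals

$$C\int_{\mathbb T^2}e^{ix\cdot\eta(u,v)}\,\frac{\operatorname{adj}\big(I-A(\eta(u,v))\big)}{\rho(u)\sigma(v)}\,du\,dv. \tag{12}$$

The amplitude is smooth on $\mathbb T^2$, because the adjugate is a polynomial in $\eta$ and $\rho,\sigma\ge1$.

*Step 4: for $x\ne0$, the first and second derivatives of $\phi=x\cdot\eta$ have no common zero.* With $y_j=\kappa_jx_j$,

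$$\phi=y_1\sigma(v)\cos u+y_2\sin u\sin v+y_3\rho(u)\cos v.$$

Put $P=\cos u/\rho$ and $Q=\cos v/\sigma$. Differentiation gives

$$\rho'=kP\sin u,\qquad \rho'\sin u+\rho''\cos u=kP^3,\qquad \sigma\cos v-\sigma'\sin v=Q.$$

These yield the first and third identities below. The other two follow from the symmetry $(u,k,y_1)\leftrightarrow(v,l,y_3)$.

$$\begin{aligned}
\phi_u\sin u+\phi_{uu}\cos u&=(kP^3Q\,y_3-y_1)\,\sigma,\\
\phi_v\sin v+\phi_{vv}\cos v&=(lPQ^3\,y_1-y_3)\,\rho,\\
\phi_u\cos v-\phi_{uv}\sin v&=(kP\,y_3-Q\,y_1)\sin u,\\
\phi_v\cos u-\phi_{uv}\sin u&=(lQ\,y_1-P\,y_3)\sin v.
\end{aligned} \tag{13}$$

Suppose that all first and second derivatives of $\phi$ vanish at some point. At that point $y_1=kP^3Qy_3$ and $y_3=lPQ^3y_1$.

Assume that $(y_1,y_3)\ne(0,0)$. Then $y_1,y_3,P,Q$ are all nonzero, and $kl(PQ)^4=1$. Since $kl\ne1$, we get $P^2Q^2\ne1$. The last two identities now read

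$$kPy_3(1-P^2Q^2)\sin u=0,\qquad lQy_1(1-P^2Q^2)\sin v=0.$$

Thus $\sin u=\sin v=0$. But then $P^2=Q^2=1$, a contradiction.

Hence $y_1=y_3=0$ and $\phi=y_2\sin u\sin v$. It follows that $y_2^2=\phi_u^2+\phi_v^2+\phi_{uu}^2+\phi_{uv}^2=0$, so $x=0$.

*Step 5: decay.* Write $x=r\theta$ with $r\ge1$ and $|\theta|=1$, and fix a unit vector $\theta_0$. By Step 4, at each point of $\mathbb T^2$ there are a direction $\tau\in\mathbb R^2$ and an order $\nu\in\{1,2\}$ with $\partial_\tau^\nu(\theta_0\cdot\eta)\ne0$. By continuity, $|\partial_\tau^\nu(\theta\cdot\eta)|$ has a positive lower bound on a small disc about that point, uniformly for $\theta$ near $\theta_0$.

Take a smooth partition of unity subordinate to finitely many such discs. In each disc, integrate first along the chords parallel to $\tau$. Integration by parts gives $O(r^{-1})$ if $\nu=1$, and van der Corput's lemma gives $O(r^{-1/2})$ if $\nu=2$. So (12) is $O(r^{-1/2})$ uniformly for $\theta$ near $\theta_0$, and by compactness uniformly on the unit sphere. It is also bounded for $|x|\le1$. Differentiating (12) in $x_j$ only multiplies the amplitude by $i\eta_j$, so the same bound holds for $\nabla\Sigma$. ∎

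**Remark.** The conical points of $S$ correspond to $\sin u=\sin v=0$. There the map (11) fails to be an immersion, but it is still smooth. The projection $\Pi$ is discontinuous there, but the Jacobian factor $1-ab$ turns it into the polynomial (7). This is why these points need no separate argument.

## 4. The resonant part

Fix $\chi\in C_c^\infty((\frac12,2))$ with $0\le\chi\le1$ and $\chi=1$ near $1$. Fix $\beta\in C_c^\infty(\mathbb R^3)$ equal to $1$ on a ball outside which $\min(|\xi|,\lambda_2(\xi))\ge3$. For real $\delta\ne0$ define

$$T_\delta=\chi(A(D))\,(A(D)-1-i\delta)^{-1}.$$

Its symbol is smooth and vanishes wherever $\beta\ne1$. So $T_\delta$ is convolution with a Schwartz function $K_\delta$, and $T_\delta=\beta(D)T_\delta=T_\delta\beta(D)$.

The scalar function $t(\lambda)=\chi(\lambda)/(\lambda-1-i\delta)$ satisfies $|t|\le|\delta|^{-1}$ and $|t|^2\le\delta^{-1}\operatorname{Im}t$. Diagonalizing $A(\xi)$ and using Plancherel's theorem, we obtain

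$$T_\delta^*=T_{-\delta},\qquad\|T_\delta\|_{2\to2}\le|\delta|^{-1},\qquad|\delta|\,\|T_\delta f\|_2^2\le|\langle T_\delta f,f\rangle|. \tag{14}$$

**Proposition 4.** *Assume (2), and let $f\in L^{p_1}$. Then $\|T_\delta f\|_{W^{1,q}}\lesssim\|f\|_{p_1}$ uniformly in $\delta\ne0$. Moreover, $T_\delta f$ converges in $W^{1,q}$ as $\delta\downarrow0$, and likewise as $\delta\uparrow0$.*

**Proof.** We write the argument for $\delta>0$. For $\delta<0$, replace $\delta+r$ by $\delta-r$ throughout.

*Step 1: Hölder continuity in $\delta$.* By Proposition 3,

$$K_\delta(x)=\int_{\mathbb R}\frac{h_x(\lambda)}{\lambda-1-i\delta}\,d\lambda,\qquad h_x(\lambda)=\chi(\lambda)\lambda^2\Sigma(\lambda x),$$

where $|h_x|\lesssim(1+|x|)^{-1/2}$ and $|h_x'|\lesssim(1+|x|)^{1/2}$. A minimum is at most a geometric mean, so for all $x$ and $\lambda$,

$$|h_x(\lambda)-h_x(1)|\lesssim\min\big\{(1+|x|)^{-1/2},\ (1+|x|)^{1/2}|\lambda-1|\big\}\le|\lambda-1|^{1/2}.$$

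Since $\int_{\mathbb R}(\lambda-1-i\delta)^{-2}d\lambda=0$, it follows that

$$|\partial_\delta K_\delta(x)|=\bigg|\int_{\mathbb R}\frac{h_x(\lambda)-h_x(1)}{(\lambda-1-i\delta)^2}\,d\lambda\bigg|\lesssim\int_{\mathbb R}\frac{|s|^{1/2}}{s^2+\delta^2}\,ds\lesssim|\delta|^{-1/2}.$$

Integrating in $\delta$ gives, uniformly in $\delta$,

$$\|T_\delta-T_{\delta+r}\|_{1\to\infty}\lesssim r^{1/2}\qquad\text{for all }r>0. \tag{15}$$

*Step 2: restricted weak type.* Let $|f|\le1_X$ and $|g|\le1_Y$, where $X,Y$ have finite positive measure. Split $T_\delta=(T_\delta-T_{\delta+r})+T_{\delta+r}$. By (15) and the $L^2$ bound in (14),

$$|\langle T_\delta f,f\rangle|\lesssim r^{1/2}|X|^2+r^{-1}|X|.$$

The choice $r=|X|^{-2/3}$ gives $|\langle T_\delta f,f\rangle|\lesssim|X|^{5/3}$. By the last inequality in (14),

$$\|T_\delta f\|_2\lesssim|\delta|^{-1/2}|X|^{5/6}\qquad\text{for every }\delta.$$

Now use the same splitting again, and apply this bound to $T_{\delta+r}f$:

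$$|\langle T_\delta f,g\rangle|\lesssim r^{1/2}|X||Y|+r^{-1/2}|X|^{5/6}|Y|^{1/2}.$$

The choice $r=|X|^{-1/6}|Y|^{-1/2}$ gives

$$|\langle T_\delta f,g\rangle|\lesssim|X|^{11/12}|Y|^{3/4}.$$

Thus $T_\delta$ has restricted weak type $(\frac{12}{11},4)$, uniformly for $\delta$ of either sign. Since $T_\delta^*=T_{-\delta}$, it also has restricted weak type $(\frac43,12)$. Marcinkiewicz's theorem gives

$$\|T_\delta\|_{s\to t}\lesssim1\qquad\text{if}\quad\frac1s-\frac1t=\frac23,\quad\frac1{12}<\frac1t<\frac14. \tag{16}$$

*Step 3: the full range.* By (2), the interval $[\frac1q,\frac1{p_1}-\frac23]$ is nonempty and meets $(\frac1{12},\frac14)$. Choose $1/t$ in the intersection and define $s$ as in (16). Then $p_1\le s$ and $t\le q$. By Young's inequality, $\beta(D)$ is bounded from $L^{p_1}$ to $L^s$ and from $L^t$ to $W^{1,q}$. Since $T_\delta=\beta(D)T_\delta\beta(D)$, the uniform bound follows. This includes the cases $p_1=1$ and $q=\infty$.

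*Step 4: convergence.* Let $f\in L^1\cap L^{p_1}$. By (15), $T_\delta f$ is Cauchy in $L^\infty$ as $\delta\downarrow0$. By Step 3 with exponents $(1,t)$, it is bounded in $L^t$ for every $t>4$. By Hölder's inequality it is Cauchy in $L^q$. Since $T_\delta=\beta(D)T_\delta$, it is then Cauchy in $W^{1,q}$. Density and the uniform bound extend this to all $f\in L^{p_1}$. ∎

## 5. Proof of Theorems 1 and 2

For $0<|\delta|\le1$, the matrix $(A(\xi)-1-i\delta)^{-1}$ is smooth in $\xi$, and it and all its derivatives are bounded. So $U_\delta=(A(D)-1-i\delta)^{-1}F$ is the unique tempered solution at frequency $1+i\delta$. We have

$$U_\delta=T_\delta F+\psi_\delta(A(D))F,\qquad\psi_\delta(\lambda)=\frac{1-\chi(\lambda)}{\lambda-1-i\delta}.$$

The function $\psi_\delta(\lambda)$ is smooth in $(\lambda,\delta)\in\mathbb R^2$, including at $\delta=0$.

Condition (6) lets us replace the second term by an operator of order $-1$. For $|\delta|\le1$ put

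$$m_\delta(\xi)=\beta(\xi)\,\psi_\delta(A(\xi))+(1-\beta(\xi))\big(A(\xi)+|\xi|\Pi_0(\xi)-1-i\delta\big)^{-1}.$$

Where $\beta\ne1$ we have $\chi(A(\xi))=0$. Also, $A+|\xi|\Pi_0$ agrees with $A$ on the invariant subspace $\ker\Pi_0$, which contains $\hat F(\xi)$ by (6). Hence $m_\delta\hat F=\psi_\delta(A)\hat F$, and

$$U_\delta=T_\delta F+m_\delta(D)F. \tag{17}$$

For $\xi\neq0$, the symmetric matrix $A+|\xi|\Pi_0$ is smooth and homogeneous of degree one. Its eigenvalues are $|\xi|,|\xi|,\pm\lambda_1,\pm\lambda_2$. On the support of $1-\beta$, their moduli are at least $3$ and comparable to $|\xi|$. So the inverse in the definition of $m_\delta$ is $O(|\xi|^{-1})$ there. Differentiating it gives

$$|\partial_\xi^\alpha m_\delta(\xi)|+|\partial_\xi^\alpha\partial_\delta m_\delta(\xi)|\lesssim_\alpha(1+|\xi|)^{-1-|\alpha|},\qquad|\delta|\le1.$$

Apply Mikhlin's theorem to $m_\delta$, to $m_\delta-m_0$, and to their products with $\xi_j$. For $1<s<\infty$ we obtain

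$$\|m_\delta(D)\|_{L^s\to W^{1,s}}\lesssim1,\qquad\|m_\delta(D)-m_0(D)\|_{L^s\to W^{1,s}}\lesssim|\delta|. \tag{18}$$

Conditions (2) and (3) force $1<p_2<\infty$, and (3) gives the Sobolev embedding $W^{1,p_2}(\mathbb R^3)\subset L^q(\mathbb R^3)$. Combining (17), Proposition 4 and (18) with $s=p_2$, we find that

$$\|U_\delta\|_q\lesssim\|F\|_{p_1}+\|F\|_{p_2},$$

and that $U_\delta$ converges in $L^q$ as $\delta\downarrow0$ and as $\delta\uparrow0$. Let $U$ be either limit. Passing to the limit in $(A(D)-1)U_\delta=F+i\delta U_\delta$ shows that $(A(D)-1)U=F$ in the sense of distributions. This proves (4).

If $q<\infty$ and $F\in L^q$, use (18) with $s=q$ instead. This gives

$$\|U_\delta\|_{W^{1,q}}\lesssim\|F\|_{p_1}+\|F\|_q,$$

together with convergence in $W^{1,q}$. So the same $U$ satisfies (5). It solves the equation almost everywhere, and hence is a weak solution.

Undoing the substitution of Section 2 gives both theorems for general $\varepsilon,\mu,\omega$, with constants locally uniform in $\omega\ne0$. ∎
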